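# Any mass imbalance separates a strongly repulsive Fermi mixture in one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two flavours of fermions with contact repulsion in a one-dimensional trap. For every mass ratio different from one, we prove that the flavours separate above a finite coupling. In a box, the mean number of heavy–light interfaces in the ground state is bounded independently of the number of atoms, and the equation of state is found exactly. For traps interpolating between a box and a harmonic well, we derive the limiting density profiles, with the heavy flavour in the centre and no overlap. The proofs rest on a sharp energy bound for impenetrable particles of arbitrary masses.

## I. Introduction

Ultracold fermions can be prepared in one-dimensional traps with a prescribed atom number and a tunable repulsion [1], and fermionic mixtures of different elements are available [2]. For equal masses the uniform system is exactly solvable [3], and no finite repulsion makes it ferromagnetic [4]. For unequal masses, exact solutions are known only in special cases [5].

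Pęcak and Sowiński [6], continuing Ref. [7], diagonalized the mass-imbalanced Hamiltonian for up to seven atoms. They found the heavy flavour at the edges of a box and in the centre of a harmonic trap. From these data they postulated that a mass difference separates the flavours in every confinement once the repulsion is strong enough. Related few-body work is numerical or perturbative [8].

The closest many-body result is due to Cui and Ho [9]. They showed that, at fixed repulsion, a uniform mixture is unstable to separation if the mass ratio is *sufficiently large*. They also inferred, from the degeneracy at equal masses, that the phase boundary ends at mass ratio one and infinite repulsion. On the lattice, segregation has been proved for large hopping asymmetry [10], while small asymmetry has been treated by strong-coupling approximations [11]. We know of no proof that covers every mass ratio.

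Here we give one. We show that above a finite coupling the ground state in a box consists, on average, of a bounded number of pure domains. Its energy density at densities $n_\uparrow,n_\downarrow$ is exactly

$$
\frac{\pi^2\hbar^2}{6}\left(n_\uparrow m_\uparrow^{-1/3}+n_\downarrow m_\downarrow^{-1/3}\right)^3 . \tag{1}
$$

This is the energy of the fully separated state considered in Ref. [9]. The new point is that no other state does better.

Section II defines the model and Section III introduces the method. Section IV gives energy bounds for impenetrable atoms. Section V proves separation in the box at finite coupling, and Section VI contrasts it with the equal-mass case. Section VII treats other trap shapes, and Section VIII concludes.

## II. The model and its orderings

We use the Hamiltonian of Ref. [6], with $\hbar=m_\downarrow=1$ and $m_\uparrow=\mu>1$:

$$
\hat H=\sum_{\sigma}\sum_{i=1}^{N_\sigma}\Big[-\frac{1}{2m_\sigma}\partial_{x_{i\sigma}}^2+\frac{\lambda}{2}m_\sigma x_{i\sigma}^2\Big]+g\sum_{i,j}\delta(x_{i\uparrow}-x_{j\downarrow}).
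$$

There are hard walls at $\pm L$, and $\lambda\ge0$ sets the shape of the trap. Put $\ell=2L$, $N=N_\uparrow+N_\downarrow$, and

$$
\alpha=\mu^{-1/3},\qquad A=N_\downarrow+\alpha N_\uparrow,\qquad \varrho=\frac A\ell,\qquad E_*=\frac{\pi^2A^3}{6\ell^2},
$$

$$
\epsilon=\min(1,\mu^{1/3}-1),\qquad \tau=10^{-6}\alpha\epsilon^4 .
$$

Reading the flavours from left to right gives a word $w\in\{\uparrow,\downarrow\}^N$. A *domain wall* is a pair of unlike neighbours. Their number $d(w)$ defines a multiplication operator $\hat d$. Each domain wall contains a light atom, so $d\le2N_\downarrow\le2A$.

For $\lambda=0$ we move the box to $(0,\ell)$. A state is then a family of functions $f_w$ on the simplex

$$
S=\{0<x_1<\dots<x_N<\ell\},
$$

with $\sum_w\|f_w\|^2=1$. Denote the gaps by $y_0=x_1$, $y_k=x_{k+1}-x_k$ and $y_N=\ell-x_N$.

Each $f_w$ vanishes on the box walls and, by antisymmetry, where like neighbours meet. Each face where unlike neighbours meet is shared by two words. The energy is therefore $\sum_w\mathcal E_w[f_w]$, where

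$$
\mathcal E_w[f]=\sum_i\frac{\|\partial_if\|^2}{2m_i}+\frac g2\sum_{k\ \text{domain wall}}\int_{y_k=0}|f|^2 . \tag{2}
$$

Here $m_i$ is the mass of the $i$th atom in $w$, and the face measure is $\delta(y_k)\,dx$.

Upper bounds come from separated trial states. Put blocks of $K_j$ like atoms of mass $\alpha_j^{-3}$ into adjacent intervals with lengths proportional to $\alpha_j(K_j+\frac12)$, and fill the lowest orbitals. There is no interaction energy. Since $\sum_{k\le K}k^2\le(K+\frac12)^3/3$, the kinetic energy is at most

$$
\frac{\pi^2}{6\ell^2}\Big(A+\frac12\sum_j\alpha_j\Big)^3. \tag{3}
$$

## III. Averaging over shifted copies

In this section the masses $m_1,\dots,m_N$ are arbitrary. We put $\alpha_i=m_i^{-1/3}$ and $A=\sum_i\alpha_i$, and define $\varrho$ and $E_*$ as before. Let $E$ be the lowest eigenvalue of $-\frac12\sum_i\alpha_i^3\partial_i^2$ on $S$ with Dirichlet conditions on all faces. Let $\psi\geq0$ be its normalized eigenfunction, extended by zero.

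With $v_i=\alpha_i\partial_i\ln\psi$ and averages taken in $\psi^2$,

$$
2E=\sum_i\alpha_i\,\mathbb E\,v_i^2 .
$$

We add many copies of the system, each shifted by one particle label. Every label then receives every mass once, so the sum can be compared with a free Fermi gas. Adding diffusions driven by a common noise is an idea from Borell's approach to Brunn–Minkowski inequalities [12]. Here the noise strength depends on the coordinate.

**Lemma 1.** Let $M>N$ and read superscripts modulo $M$. There are random vectors $X^0,\dots,X^{M-1}$, each with density $\psi^2$ and with a cyclically invariant joint law, such that

$$
z_j=j\ell+\sum_{i=1}^NX_i^{j-i},\qquad u_j=\sum_{i=1}^N\alpha_iv_i(X^{j-i})
$$

satisfy, with $z=(z_1,\dots,z_M)$,

$$
\mathbb E\big[\tfrac12A^2\Delta F(z)+u\cdot\nabla F(z)\big]=0\quad\text{for all }F\in C_c^\infty(\mathbb R^M). \tag{4}
$$

*Proof.* Mollify $\psi$ with a compactly supported kernel of width $\eta$, add $\eta e^{-|x|^2}$, and normalize. The result $\psi_\eta>0$ tends to $\psi$ in $H^1(\mathbb R^N)$, and $v_i^\eta=\alpha_i\partial_i\ln\psi_\eta$ is globally Lipschitz.

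Take independent Brownian motions $B_j$, $j\in\mathbb Z_M$, and solve

$$
dX_i^s=\alpha_i\big(dB_{i+s}+v_i^\eta(X^s)\,dt\big)
$$

from independent initial data with density $\psi_\eta^2$. Each copy has generator $\frac12\psi_\eta^{-2}\sum_i\alpha_i^2\partial_i\psi_\eta^2\partial_i$, so it keeps this density. Summing the equations gives $dz_j=A\,dB_j+u_j^\eta\,dt$.

Let $\Pi_\eta$ be the joint law averaged over $0\le t\le1/\eta$. It is cyclically invariant. By Itô's formula it satisfies (4), with $u^\eta$ in place of $u$, up to an error $2\eta\|F\|_\infty$. Its marginals converge, so a subsequence has a weak limit.

To pass to the limit in the drift term, replace $v_i^\eta$ by a function $\vartheta\in C_c(\mathbb R^N)$. The $L^2(\Pi_\eta)$ error is

$$
\|\alpha_i\partial_i\psi_\eta-\vartheta\psi_\eta\|_2\longrightarrow\|v_i-\vartheta\|_{L^2(\psi^2)},
$$

which can be made arbitrarily small. ∎

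The definition of $z_j$ applies to all integers $j$ and gives

$$
z_{j+1}-z_j=\sum_{k=0}^Ny_k(X^{j-k})>0,\qquad z_{j+M}=z_j+\Lambda,\qquad \Lambda=M\ell .
$$

Thus $z$ describes $M$ ordered particles on a ring of length $\Lambda$, with mean gap $\ell$. Its law has compact support in the closure of the convex set $\Omega=\{z_1<\dots<z_M<z_1+\Lambda\}$.

We use the following theorem of Bogachev and Röckner [13]. Suppose that a probability measure $P$ on $\mathbb R^M$ and a field $\mathbf b\in L^2(P)$ satisfy $\int(\frac12\Delta F+\mathbf b\cdot\nabla F)\,dP=0$ for all $F\in C_c^\infty$. Then $P=\chi^2dz$ with $\chi\in H^1(\mathbb R^M)$. Moreover, $\beta=\nabla\chi/\chi$ is the orthogonal projection of $\mathbf b$ onto the $L^2(P)$-closure of the gradients of test functions.

Apply this to the law of $z$, with $\mathbf b=A^{-2}\mathbb E[u|z]$. We obtain $\chi\in H_0^1(\Omega)$ and, by cyclic invariance,

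$$
\mathbb E\,u_j\beta_j=A^2\,\mathbb E\,\beta_j^2=:\kappa^2\quad\text{for every }j. \tag{5}
$$

The free-fermion function $\Theta=\prod_{j<k}\sin[\pi(z_k-z_j)/\Lambda]$ is positive in $\Omega$ and satisfies

$$
-\Delta\Theta=\frac{M\pi^2}{3\ell^2}(1-M^{-2})\,\Theta .
$$

Put $b=\nabla\ln\Theta$ and

$$
q_{jk}=\frac{(\pi/\Lambda)^2}{\sin^2[\pi(z_j-z_k)/\Lambda]}=\sum_{p\in\mathbb Z}(z_{k+pM}-z_j)^{-2}.
$$

Then $\partial_kb_j=q_{jk}$ for $k\ne j$, and $\partial_jb_j=-\sum_{k\ne j}q_{jk}$. Integration by parts gives

$$
\mathbb E\,b_j\beta_k=-\tfrac12\mathbb E\,q_{jk}\quad(k\ne j),\qquad \mathbb E\,b_j\beta_j=\tfrac12\sum_{k\ne j}\mathbb E\,q_{jk}. \tag{6}
$$

These identities extend from test functions to $\chi$ by Hardy's inequality on $\Omega$, which also makes all terms finite.

Define nonnegative errors

$$
\delta_0^2=A^2\,\mathbb E(\beta_j-b_j)^2,\qquad \delta_i^2=\mathbb E\big(v_i(X^s)-A\beta_{i+s}\big)^2\quad(1\le i\le N).
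$$

They do not depend on $j$ or $s$. Using (6) and $\operatorname{div}b+|b|^2=\Delta\Theta/\Theta$, we find

$$
\kappa^2=\frac{\pi^2}{3}\varrho^2(1-M^{-2})+\delta_0^2. \tag{7}
$$

Expanding the squares and using (5) gives $\sum_{i\ge1}\alpha_i\delta_i^2=2E-A\kappa^2$. We have therefore proved the identity

$$
2E=2E_*(1-M^{-2})+A\delta_0^2+\sum_{i=1}^N\alpha_i\delta_i^2. \tag{8}
$$

## IV. Energy bounds for impenetrable atoms

Letting $M\to\infty$ in (8) gives the first result.

**Proposition 1.** For any number of impenetrable particles, with any masses and in any order,

$$
E\ge\frac{\pi^2}{6\ell^2}\Big(\sum_im_i^{-1/3}\Big)^3 .
$$

By (3), the constant is optimal. To obtain separation we must also show that each domain wall raises the energy. This requires a sign property of the matrix $J_{ik}=\int\partial_i\psi\,\partial_k\psi$.

**Lemma 2.** $J_{ik}\le0$ for $i\ne k$, and $\sum_kJ_{ik}\ge0$.

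*Proof.* A function $\Phi\ge0$ is called MTP₂ if $\Phi(p\vee p')\Phi(p\wedge p')\ge\Phi(p)\Phi(p')$, where $\vee$ and $\wedge$ are the coordinatewise maximum and minimum. Products, pointwise limits and marginals preserve this property [14].

Call $f$ admissible if $f(x_1-x_0,\dots,x_N-x_0)$ is MTP₂ in $(x_0,\dots,x_N)$. The indicator $1_S$ is admissible, because $\{x_0<x_1<\dots<x_N<x_0+\ell\}$ is closed under $\vee$ and $\wedge$. Each kernel $\exp[-m_i(x_i-x_i')^2/2t]$ is MTP₂, so free heat evolution preserves admissibility.

Alternate free evolution with multiplication by $1_S$ and let the time step vanish. By the Feynman–Kac formula, the Dirichlet heat evolution of $1_S$ is admissible. So is its rescaled long-time limit $\psi$.

It follows that

$$
\psi(x+p+p')\,\psi(x)\ge\psi(x+p)\,\psi(x+p')
$$

for $p=t\mathbf e_i$ with $t>0$, and either $p'=t\mathbf e_k$ with $k\ne i$ or $p'=-t(1,\dots,1)$. Integrating gives $\Gamma(p+p')\ge\Gamma(p-p')$, where

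$$
\Gamma(p)=\int\psi(x+p)\psi(x)\,dx=1-\tfrac12p^{\mathsf T}Jp+o(|p|^2).
$$

Letting $t\to0$ gives both claims. ∎

We now return to two flavours and write $E_w(\ell)$ for the Dirichlet energy of the word $w$.

**Proposition 2.** Every word satisfies

$$
E_w(\ell)\ge E_*\Big[1+\frac{\tau d(w)-1}{A}\Big]. \tag{9}
$$

The idea is that the errors in (8) cannot all be small near a domain wall. By (6), the rows of the free-fermion matrix sum to zero. A heavier neighbour would then make a row sum of $J$ negative, contradicting Lemma 2.

*Proof.* Let $R=\lceil4/\epsilon\rceil$. Consider a domain wall whose light atom has label $i\in[R+1,N-R]$, and let $i'=i\pm1$ be its heavy atom. At least $d-2R$ domain walls are of this kind.

Put $I=\{i-R,\dots,i+R\}$. Choose weights $c_k=1$ on $I$, except that $c_{i'}=1+\epsilon$. Their sum is $c=2R+1+\epsilon\le12/\epsilon$.

Write $v_k=v_k(X^0)$. Since $\alpha_i=1$, we have $\mathbb E\,v_iv_k=\alpha_kJ_{ik}$. Also $c_k\alpha_k\le1$, with equality at $k=i$. Lemma 2 therefore gives

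$$
\sum_{k\in I}c_k\,\mathbb E\,v_iv_k\ge\sum_{k\in I}J_{ik}\ge0. \tag{10}
$$

Next let $h=\mathbb E(z_{j+1}-z_j)^{-2}$. Jensen's inequality gives $h\ge\ell^{-2}$. It also gives, for $p\ge1$,

$$
(z_{j+p}-z_j)^{-2}\le p^{-3}\sum_{k=j}^{j+p-1}(z_{k+1}-z_k)^{-2}.
$$

Hence $\sum_{k\notin I}\mathbb E\,q_{ik}\le h\sum_{|p|>R}p^{-2}\le2h/R$, whereas $\mathbb E\,q_{ii'}\ge h$. By (6),

$$
A^2\sum_{k\in I}c_k\,\mathbb E\,b_i\beta_k\le\frac{A^2h}{2}\Big(\frac2R-\epsilon\Big)\le-\frac{\epsilon\varrho^2}{4}. \tag{11}
$$

The Cauchy–Schwarz inequality compares the terms of (10) and (11):

$$
\mathbb E\,v_iv_k\le A^2\,\mathbb E\,b_i\beta_k+\kappa(\delta_0+\delta_i+\delta_k)+\delta_i\delta_k .
$$

Define $D\geq0$ by

$$
D^2=c^{-1}\sum_{k\in I}c_k(\delta_0^2+\delta_i^2+\delta_k^2).
$$

Equation (7) gives $\kappa\le\pi\varrho/\sqrt3+D$. Combining these estimates,

$$
\frac{\epsilon^2\varrho^2}{48}\le\frac{\epsilon\varrho^2}{4c}\le\sqrt3\,\kappa D+\frac{D^2}{2}\le\pi\varrho D+3D^2 .
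$$

This forces $D\ge\epsilon^2\varrho/160$.

Now sum $D^2$ over the selected domain walls. There are at most $2A$ of them. Each label serves as $i$ at most twice, and each label $k$ receives total weight at most $2c$. Using (8),

$$
(d-2R)\frac{\epsilon^4\varrho^2}{160^2}\le2A\delta_0^2+4\sum_{k=1}^N\delta_k^2\le\frac8\alpha\Big(E_w-E_*+\frac{E_*}{M^2}\Big).
$$

Let $M\to\infty$ and insert $\varrho^2=6E_*/(\pi^2A)$. For $d\ge2R$ this gives

$$
E_w-E_*\ge\frac{\tau(d-2R)E_*}{A}.
$$

For $d<2R$ the same bound follows from Proposition 1. Since $2R\tau\le1$, we obtain (9). ∎

## V. Separation in the box at finite repulsion

For dilute equal-mass gases, a contact repulsion is known to act like hard rods of negative length [15]. We need this comparison as an exact inequality, for unequal masses, and with one rod per domain wall.

**Lemma 3.** Let $a=(1+\mu^{-1})/g$. Every $f$ obeying the boundary conditions of Section II satisfies

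$$
\mathcal E_w[f]\ge E_w\big(\ell+a\,d(w)\big)\,\|f\|^2 .
$$

*Proof.* Put $\partial_{(k)}=m_{k+1}^{-1}\partial_{k+1}-m_k^{-1}\partial_k$. We first show that the Dirichlet ground state in a box of any length obeys

$$
\partial_{(k)}\ln\psi\le\frac{m_k^{-1}+m_{k+1}^{-1}}{y_k}. \tag{12}
$$

In the coordinates $\sqrt{m_i}\,x_i$ the kinetic operator is $-\frac12\Delta$, and $\partial_{(k)}$ is normal to the face $y_k=0$. No other gap increases in this direction. Let $t>0$ be the distance to the hyperplane of this face, and let $\zeta$ denote the tangential coordinates. The remaining constraints then have the form $l_j(\zeta)>\theta_jt$, with $l_j$ affine and $\theta_j\ge0$.

Replace $t$ by $|\mathbf r|$, where $\mathbf r\in\mathbb R^3$. The resulting domain $\{l_j(\zeta)>\theta_j|\mathbf r|\text{ for all }j\}$ is bounded and convex. By the usual s-wave reduction, its Dirichlet ground state is $\psi(|\mathbf r|,\zeta)/|\mathbf r|$.

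Dirichlet ground states of bounded convex domains are log-concave [16]. This one is also even in $\mathbf r$, so it is nonincreasing in $|\mathbf r|$. Thus $\psi/y_k$ is nonincreasing along $\partial_{(k)}$, which is (12).

Now take the ground state in the box of length $\ell+ad$. Define $F$ on $S$ by evaluating it after every domain-wall gap has been increased by $a$. By (12), $\partial_{(k)}\ln F\le g$ on the domain-wall faces of $S$.

For smooth $f$ vanishing near the other faces, integration by parts in (2) gives

$$
\begin{aligned}
\mathcal E_w[f]={}&E_w(\ell+ad)\|f\|^2+\sum_i\frac1{2m_i}\int F^2|\partial_i(f/F)|^2\\
&+\frac12\sum_{k\ \text{domain wall}}\int_{y_k=0}\big(g-\partial_{(k)}\ln F\big)|f|^2 .
\end{aligned}
$$

The last two terms are nonnegative, and such functions $f$ are dense in the form domain. ∎

**Theorem 1.** Let $\mu>1$ and $g\ge8\varrho/\tau$. For all particle numbers and all $\lambda\ge0$,

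$$
\hat H\ge E_*\Big[1+\frac{\tau\hat d/4-1}{A}\Big]. \tag{13}
$$

If $N_\downarrow\ge1$, every ground state satisfies

$$
\langle\hat d\rangle\le\frac1\tau\Big(32+\frac{5\mu\lambda NL^4}{A^2}\Big). \tag{14}
$$

In the box, $\lambda=0$, the ground-state energy obeys

$$
E_*(1-A^{-1})\le E_0\le E_*(1+A^{-1})^3. \tag{15}
$$

*Proof.* Drop the nonnegative trap potential. For a given word put $\theta=\tau d/A\le\frac12$. The assumption on $g$ gives $ad/\ell\le\theta/4$. By Lemma 3 and Proposition 2,

$$
\frac{\mathcal E_w[f]}{E_*\|f\|^2}\ge\frac{1+\theta-A^{-1}}{(1+ad/\ell)^2}\ge(1+\theta)\Big(1-\frac\theta2\Big)-\frac1A\ge1+\frac\theta4-\frac1A .
$$

Summing over words proves (13).

The two-block state in (3) gives

$$
E_0\le E_*(1+A^{-1})^3+\tfrac12\lambda\mu L^2N .
$$

Together with (13), this proves (15). For $A\ge1$ we have $(1+A^{-1})^3\le1+7/A$, and (14) follows. ∎

In the thermodynamic limit at fixed densities, the threshold $8\varrho/\tau$ stays finite and (15) gives the equation of state (1). By (14), the ground state in the box has on average at most $32/\tau$ interfaces, however many atoms it contains.

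## VI. Contrast with equal masses

The hypothesis $\mu\ne1$ cannot be removed. At $\mu=1$ all words have the same Dirichlet energy, and $\tau=0$. At any finite $g$, spin exchange then lowers the energy density below (1) when both densities are positive [3,15].

A mass difference changes the balance. Each domain wall costs at least $\tau E_*/A$, up to the additive constant in (9). By Lemma 3, a finite coupling can recover only an amount of order $(\varrho/g)E_*/A$ per domain wall. The cost wins at large $g$, however small the imbalance.

## VII. Dependence on the shape of the trap

Fix $L$ and $\mu>1$, and let $N\to\infty$ with

$$
N_\sigma/N\to f_\sigma>0,\qquad \lambda/N^2\to\lambda_0\in[0,\infty).
$$

For chemical potentials $\nu_\sigma$, define on $[-L,L]$

$$
\varphi_\sigma=m_\sigma^{1/3}\big(\nu_\sigma-\tfrac12\lambda_0m_\sigma x^2\big),\qquad \varphi=\max(\varphi_\uparrow,\varphi_\downarrow,0),\qquad r=\frac{\sqrt{2\varphi}}{\pi},
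$$

$$
\mathcal D=\sum_\sigma\nu_\sigma f_\sigma-\frac{2\sqrt2}{3\pi}\int\varphi^{3/2}\,dx .
$$

The candidate density profiles are

$$
n_\uparrow=\mu^{1/3}r\,1_{\{|x|<x_0\}},\qquad n_\downarrow=r\,1_{\{|x|>x_0\}}. \tag{16}
$$

Their parameters are fixed as follows.

- If $\lambda_0>0$, then $\mathcal D$ is concave and differentiable in $(\nu_\uparrow,\nu_\downarrow)$ and tends to $-\infty$ at infinity. Choose a maximizer. The difference $\varphi_\uparrow-\varphi_\downarrow$ decreases strictly with $|x|$. Since both $f_\sigma$ are positive, stationarity forces it to change sign at some $x_0\in(0,L)$, and gives $\int n_\sigma=f_\sigma$.
- If $\lambda_0=0$, choose $\varphi_\uparrow=\varphi_\downarrow$ so that $r=(f_\downarrow+\alpha f_\uparrow)/\ell$, and put $x_0=\alpha f_\uparrow/(2r)$.

These are the local-density profiles of a fully separated mixture, with the pressure matching used in Ref. [9]. We now derive them from the Hamiltonian.

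**Theorem 2.** Suppose that $\lambda/N\to\infty$ and $g\ge28N(\max r)/\tau$. Then $E_0/N^3\to\mathcal D$, and the ground-state densities satisfy $\rho_\sigma/N\to n_\sigma$ weakly.

*Proof. Upper bound.* Confine the heavy atoms to $|x|<x_0$ and divide the light atoms evenly between the two sides. Filling small subintervals with free fermions gives

$$
\limsup\frac{E_0}{N^3}\le\sum_\sigma\int\Big(\frac{\pi^2n_\sigma^3}{6m_\sigma}+\frac{\lambda_0}{2}m_\sigma x^2n_\sigma\Big)dx=\mathcal D .
$$

*Lower bound.* Add potentials $tN^2W_\sigma(x)$, with $W_\sigma$ continuous and $|t|$ small. Let $\varphi_t$ and $\mathcal D_t$ be the corresponding quantities at the same $\nu_\sigma$.

Cover the box by slightly overlapping subintervals $Q$ of length $\ell_0$. Take a smooth quadratic partition of unity subordinate to them and independent of $N$. Localizing every atom with the IMS formula costs $O(N)$. Dropping the repulsion between different intervals leaves independent Dirichlet problems, with antisymmetry retained within each interval.

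Subtract $N^2\sum_\sigma\nu_\sigma N_\sigma$ from the Hamiltonian. Consider an interval with weighted particle number $A_Q=N\ell_0\xi$, and put $\varphi_Q=\max_Q\varphi_t$. Its potential energy is at least $-N^3\ell_0\xi\varphi_Q-o(N^3)$.

If $\xi\le\frac72\max r$, the bound (13) applies to this interval. Its total energy, divided by $N^3\ell_0$, is then at least

$$
\frac{\pi^2}{6}\xi^3-\varphi_Q\xi-o(1)\ge-\frac{2\sqrt2}{3\pi}\varphi_Q^{3/2}-o(1).
$$

If $\xi>\frac72\max r$, drop the interaction. The free Fermi bound and the inequality $p^3+q^3\ge(p+q)^3/4$ give instead

$$
\frac{\pi^2}{24}\xi^3-\varphi_Q\xi-o(1)\ge-o(1)
$$

for small $|t|$, because $(7/2)^2>12$.

Sum over the intervals and let $N\to\infty$. Then shrink the intervals and their relative overlaps. The result is

$$
\liminf E_0(t)/N^3\ge\mathcal D_t .
$$

At $t=0$ this proves convergence of the energy.

*Densities for $\lambda_0>0$.* Using the unperturbed ground state as a trial state gives

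$$
\liminf\ \frac tN\sum_\sigma\int W_\sigma\rho_\sigma\ge\mathcal D_t-\mathcal D .
$$

The right side has derivative $\sum_\sigma\int W_\sigma n_\sigma$ at $t=0$. Letting $t\to0$ from both sides proves the claim.

*Densities for $\lambda_0=0$.* The same argument with $W_\downarrow=W$ and $W_\uparrow=\alpha W$ gives $(\rho_\downarrow+\alpha\rho_\uparrow)/N\to r$. Any weak limit $\tilde n$ of $\rho_\uparrow/N$ therefore has mass $f_\uparrow$ and satisfies $0\le\alpha\tilde n\le r$.

By (13), the kinetic and interaction energies add up to at least $E_*-O(N^2)$. The light–heavy–light state in (3) has kinetic energy at most $E_*+O(N^2)$, and its normalized densities tend to (16). Compare the two total energies and divide by $\lambda N/2$. Since $N/\lambda\to0$,

$$
\int x^2\big[r+(\mu-\alpha)\tilde n\big]\,dx\le\int x^2\big[r+(\mu-\alpha)n_\uparrow\big]\,dx .
$$

Among functions with the mass and upper bound of $\tilde n$, the centred block $n_\uparrow$ uniquely minimizes the second moment. Hence $\tilde n=n_\uparrow$. ∎

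The two theorems cover the whole range $0\le\lambda=O(N^2)$. For $\lambda=O(N)$, the mean number of domains is bounded by (14). For $\lambda\gg N$, the heavy flavour fills the centre. A macroscopic heavy-outside ordering of the kind seen in Ref. [6] can therefore survive only for $\lambda=O(N)$. This is far below the scale $N^2$ at which the trap deforms the weighted density $r$.

## VIII. Conclusions

We have proved the many-atom form of the separation postulated in Ref. [6]. It holds for every mass ratio different from one, at finite repulsion, and from the box to the harmonic regime. We also obtained the exact equation of state and the density profiles. In particular, full separation persists arbitrarily close to equal masses, as anticipated in Ref. [9].

Three limitations remain. First, our sufficient coupling is explicit but very large, and it grows as $(\mu-1)^{-4}$ near equal masses. It is not an estimate of the true threshold and does not cover the few-atom data at $g=4$. Second, in the flat box we bound the number of domains but do not prove which flavour touches the walls. Third, we do not determine the few-body critical exponents reported in Ref. [6].
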